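\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\title{Limit laws for Erd\H{o}s--R\'enyi random numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the numerical semigroup generated by a random set that contains each positive integer independently with probability $p$. Kravitz, Morales, and Schildkraut determined its Frobenius number $F$, genus $g$, and embedding dimension $e$ up to constant factors as $p\to0$. We show that $pF$, $pg$, and $e$ are all asymptotic to $\frac{3}{2\pi^2}(\log p^{-1})^2$, and that $(F,g,e)$ has a nondegenerate three-dimensional Gaussian limit after an explicit affine normalization. We also give three-term expansions of the expectations, and we show that the transition from gaps to elements follows a Gumbel profile. This answers two of their questions.
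\end{abstract}

\maketitle

\section{Introduction}

For $\cA\subseteq\ZZ_{>0}$, let $\gen{\cA}$ be the set of all finite sums of elements of $\cA$, with repetitions and the empty sum allowed. If $\gcd(\cA)=1$, then $\cS=\gen{\cA}$ misses only finitely many positive integers, its \emph{gaps}, and is called a \emph{numerical semigroup} (see \cite{RG} for background). We study three invariants:
\begin{itemize}
\item the \emph{Frobenius number} $F(\cS)$, which is the largest gap (or $-1$ if there is none);
\item the \emph{genus} $g(\cS)$, which counts the gaps;
\item the \emph{embedding dimension} $e(\cS)$, which counts the minimal generators.
\end{itemize}

In the \emph{Erd\H{o}s--R\'enyi model}, $\cA$ contains each positive integer independently with probability $p$, and $p\to0$. (For other random models, see \cite{AHH,BKS}.) Put $L:=\log p^{-1}$. The model goes back to De Loera, O'Neill, and Wilburne \cite{DLOW}, who placed the expected Frobenius number and genus between the orders $p^{-1}$ and $p^{-2}$. Bogart and Morales \cite{BM} lowered the upper bound to $O(p^{-1}L^3)$. Kravitz, Morales, and Schildkraut \cite{KMS} then proved that
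\[
F(\cS),\ g(\cS)\asymp p^{-1}L^2\quad\text{and}\quad e(\cS)\asymp L^2,
\]
with high probability and in expectation. Bitonti and Kravitz \cite{BK} described the gap set in the analogous model in $\ZZ_{\ge0}^d$, again up to constant factors.

The first two questions in \cite[Section 4]{KMS} ask for the limiting distributions of the three invariants and for the nature of the transition between the sparse and dense parts of $\cS$. Our main result answers the first. Let $\gamma$ be Euler's constant, and set
\[
\beta:=\frac{3L}{\pi^2},\qquad \delta:=\frac{(\log L)^{2/3}}{L^{1/2}}.
\]

\begin{theorem}\label{thm:main}
Let $\cS=\gen{\cA}$ be drawn from the Erd\H{o}s--R\'enyi model. As $p\to0$, the vector
\[
\left(\frac{p\,g(\cS)-\frac{3}{2\pi^2}L^2}{\beta^{3/2}},\quad
\frac{p\,(F(\cS)-g(\cS))-\beta(\log L+\gamma)}{\beta^{1/2}\log L},\quad
\frac{e(\cS)-p\,g(\cS)}{\beta}\right)
\]
converges in distribution to the centered Gaussian with the nonsingular covariance matrix
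\[
\begin{pmatrix}
2\zeta(3)&9\zeta(3)/\pi^2&0\\
9\zeta(3)/\pi^2&3/\pi^2+18\zeta(3)/\pi^4&0\\
0&0&\pi^2/6
\end{pmatrix}.
\]
Moreover, with $c_*:=\frac12+\frac12\log\frac{18}{\pi^3}+\frac{3\zeta(3)}{\pi^2}$, we have
\begin{align*}
p\,\EE F(\cS)&=\frac{3}{2\pi^2}L^2+\beta\left(\frac52\log L+c_*\right)+O(\delta L),\\
p\,\EE g(\cS),\ \EE e(\cS)&=\frac{3}{2\pi^2}L^2+\beta\left(\frac32\log L+c_*-\gamma\right)+O(\delta L).
\end{align*}
\end{theorem}

In particular, each of $pF(\cS)$, $pg(\cS)$, $e(\cS)$ is $(\frac{3}{2\pi^2}+o(1))L^2$ with high probability and has Gaussian fluctuations of order $L^{3/2}$. For comparison, $\frac{3}{2\pi^2}\approx0.152$, while the constant in the upper bound for $F(\cS)$ recorded in \cite{KMS} is $4/(\log2)^2\approx8.33$.

We deduce Theorem~\ref{thm:main} from the following answer to the second question.

\begin{theorem}\label{thm:profile}
There are an absolute constant $C$ and explicit random variables $T,b$, defined in \eqref{eq:Tb}, such that the following holds with probability $1-O_A(L^{-A})$ for every $A>0$. We have $T=(1+O(\delta))\frac{3}{2\pi^2}L^2$ and $b=(1+O(\delta))\beta$, and, with
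\[
\lambda(y):=\exp\left(\frac{py-T}{b}\right),
\]
\begin{enumerate}[(i)]
\item for every real $y\ge0$ with $\lambda(y)\le(1-C\delta)L$, the number of gaps in $(y,y+p^{-1}]$ is
\[
p^{-1}\exp\big(-(1+O(\delta))\lambda(y)+O(L^{-5})\big);
\]
\item every integer $n$ with $\lambda(n)\ge(1+C\delta)L$ belongs to $\cS$.
\end{enumerate}
\end{theorem}

Thus the density of $\cS$ near $p^{-1}(T+bx)$ tends to $1-\exp(-e^x)$. The transition has width of order $p^{-1}L$, which is much smaller than the fluctuations of its location.

The idea of the proof is that the number of representations of $n$ as a sum of elements of $\cA$ behaves like a Poisson variable of mean $\lambda(n)$. For random subset sums in a cyclic group of order $N$, such a law was proved by Erd\H{o}s and Hall \cite{EH} for bounded means. For prime $N$, Ma and Tang \cite{MT} obtained the Poisson estimate for missing an element for means up to $(\log N)^{1/2-\varepsilon}$. As they do, we use Bonferroni's inequalities and count linearly dependent tuples. To locate $F(\cS)$, however, we have to reach means as large as $L$. For this we expose the generators one at a time, in the spirit of Erd\H{o}s and R\'enyi \cite{ER} and of the ``complementary element'' argument of \cite{BK}. Each step involves only a bounded mean, but it requires the Poisson law on translates of a very sparse set.

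In Section~\ref{sec:count} we compute local averages of the representation counts. Section~\ref{sec:pseudo} proves the required pseudorandomness on sparse sets. We prove Theorem~\ref{thm:profile} in Section~\ref{sec:gaps} and Theorem~\ref{thm:main} in Section~\ref{sec:limit}, and we list open problems in Section~\ref{sec:further}.

\subsection{Notation and preliminaries}

We always take $p$ sufficiently small. An event holds \emph{with very high probability} if it fails with probability $O_A(L^{-A})$ for every $A>0$. Constants implicit in $O(\cdot)$, $\lesssim$, $\asymp$ are absolute unless a subscript says otherwise, and $c,c'$ denote positive absolute constants. We set
\[
q:=p^{-1},\qquad \zeta:=\zeta(2)=\pi^2/6,\qquad J:=\lfloor L^2\rfloor,
\]
so that $L=2\zeta\beta$ and $\frac{3}{2\pi^2}L^2=\zeta\beta^2$.

List $\cA$ as $a_1<a_2<\cdots$, and put $a_0:=0$ and $x_i:=pa_i$. The spacings $\xi_i:=a_i-a_{i-1}$ are independent, with $\PP[\xi_i=y]=p(1-p)^{y-1}$ for $y\ge1$. A \emph{representation} of $t$ is a finitely supported vector $\nu$ of nonnegative integers with $\nu\cdot a:=\sum_i\nu(i)a_i=t$. Let $r_j(t)$ be the number of representations of $t$ supported on $\{1,\ldots,j\}$, and let $\cS_j:=\gen{a_1,\ldots,a_j}$.

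We write $(r)_k:=r(r-1)\cdots(r-k+1)$, $\TT:=\RR/\ZZ$, $\ee(\theta):=\exp(2\pi\mathrm i\theta)$, and $\widehat f(\theta):=\sum_nf(n)\ee(n\theta)$. The distance from $\theta$ to $\ZZ$ is $\norm{\theta}$. We use the following classical estimate \cite[Chapter V, Lemma 1]{Petrov}.

\begin{theorem}[Esseen's inequality]\label{thm:esseen}
Let $X$ be a finite sum of independent centered random variables. Suppose that $X$ has variance $1$ and that the third absolute moments of the summands add up to $\ell$. Then
\[
\abs{\EE e^{\mathrm iuX}-e^{-u^2/2}}\le16\ell\abs{u}^3e^{-u^2/3}\qquad\text{for }\abs{u}\le1/(4\ell).
\]
\end{theorem}

\section{Counting representations}\label{sec:count}

The lower bound in \cite{KMS} compares representations with integer partitions. We sharpen that comparison by applying the saddle point method directly to partitions with parts in $\cA$. We use its probabilistic form, with independent geometric multiplicities, as in Fristedt \cite{Fristedt}.

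\subsection{Large deviation bounds}

\begin{lemma}\label{lem:regular}
With very high probability, $x_1\ge\exp(-L^{1/10})$, $x_i-x_{i-1}\le L^{1/10}$ for all $i\le J$, and $\abs{x_i-i}\le L^{-1/5}i$ for all $i>\sqrt L$.
\end{lemma}

\begin{proof}
The first two assertions fail with probability $O(L^2\exp(-L^{1/10}))$. Chernoff's bound, applied to the number of elements of $\cA$ up to $(1\pm L^{-1/5})iq$, shows that the third fails for a given $i$ with probability at most $2\exp(-cL^{-2/5}i)$. Now sum over $i>\sqrt L$.
\end{proof}

Define positive decreasing functions on $(0,\infty)$ by
\[
\phi_0(u):=-\log(1-e^{-u}),\qquad\phi_1(u):=\phi_0(u)+\frac{u}{e^u-1},\qquad\phi_2(u):=\frac{u^2e^u}{(e^u-1)^2}.
\]
Their integrals are $\zeta$, $2\zeta$, and $2\zeta$, respectively.

\begin{lemma}\label{lem:linear}
Let $\phi\in\{\phi_0,\phi_1,\phi_2\}$, let $1\le z\le L$, and set $X:=\sum_i\phi(x_i/z)$. Then $\EE X=z\int\phi+O(pL)$, and $\PP[\abs{X-\EE X}\ge t]\le2\exp(-ct^2/z)$ for $0\le t\le z$.
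\end{lemma}

\begin{proof}
Write $X=\sum_n\one[n\in\cA]\phi(pn/z)$. The function $\phi$ decays exponentially and is at most $\log(1/u)+O(1)$ near $0$. Comparing sums with integrals gives the estimate for $\EE X$ and, for $\abs\theta\le1/2$, the bound
\[
\log\EE e^{\theta(X-\EE X)}\le\theta^2z\int\phi^2e^{\phi/2}\lesssim\theta^2z.
\]
The tail bound follows from Markov's inequality.
\end{proof}

\subsection{The saddle point}

For $z>0$ let $G(z):=z\sum_i\phi_0(x_i/z)$. Then
\[
G'(z)=\sum_i\phi_1(x_i/z)\quad\text{and}\quad zG''(z)=\sum_i\phi_2(x_i/z),
\]
so $G'$ increases from $0$ to $\infty$. Put
\[
\sigma^2:=2\zeta\beta^3,\qquad L_1:=\log\big(q\sigma\sqrt{2\pi}\big)=L+\frac32\log L+\frac12\log\frac{18}{\pi^3},\qquad\beta_1:=\frac{L_1}{2\zeta}.
\]
The random variables in Theorem~\ref{thm:profile} are defined by
\begin{equation}\label{eq:Tb}
G'(b)=L_1\quad\text{and}\quad T:=bL_1-G(b).
\end{equation}
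They are governed by the following two sums of independent random variables:
\[
Y_0:=G(\beta_1)-\zeta\beta_1^2\quad\text{and}\quad Y_1:=G'(\beta_1)-L_1.
\]

\begin{lemma}\label{lem:saddle}
With very high probability, $Y_0=O(\delta L^2)$, $Y_1=O(\delta L)$, $G''(b)=2\zeta+O(\delta)$, and
\[
b=\beta_1-(1+O(\delta))\frac{Y_1}{2\zeta},\qquad T=\zeta\beta_1^2-Y_0+(1+O(\delta))\frac{Y_1^2}{4\zeta}.
\]
In particular, $b=(1+O(\delta))\beta$ and $T=(1+O(\delta))\zeta\beta^2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:linear} with $t=\delta L$ at $z=\beta_1$ and $z=\beta_1\pm\delta L$. The failure probability is $O(\exp(-c(\log L)^{4/3}))$. We obtain $Y_0=O(\delta L^2)$ and $\abs{Y_1}\le2\delta L$. Since $zG''(z)$ is increasing, we also obtain $G''(z)=2\zeta+O(\delta)$ whenever $\abs{z-\beta_1}\le\delta L$. As $2\zeta>2$, the point $b$ lies in this range, and the mean value theorem gives the formula for $b$. Finally,
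\[
T-(\zeta\beta_1^2-Y_0)=G(\beta_1)-G(b)-G'(b)(\beta_1-b)=(\zeta+O(\delta))(\beta_1-b)^2.\qedhere
\]
\end{proof}

Set
\[
\omega_i:=e^{-x_i/b},\qquad\rho_j:=\prod_{i>j}(1-\omega_i),\qquad j_0:=\lceil0.9\beta\log L\rceil.
\]
Informally, $\rho_{j-1}\omega_j$ is the proportion of representations whose largest part is $a_j$. As for ordinary partitions \cite{EL}, the largest part is well spread out.

\begin{lemma}\label{lem:largest}
With very high probability, $\omega_{j_0}\asymp L^{-0.9}$, $\log(1/\rho_{j_0})\asymp L^{0.1}$,
\[
\max_{j>j_0}\rho_{j-1}\omega_j\le\frac1\beta,\quad\text{and}\quad\sum_{j_0<j\le J}\rho_{j-1}\omega_j=1+O(\delta).
\]
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:regular} and \ref{lem:saddle} give
\begin{equation}\label{eq:omega}
\omega_i=(1+o(1))e^{-i/\beta}\quad(j_0\le i\le L^{1.1}),\qquad\omega_i\le e^{-i/(2\beta)}\quad(i>\sqrt L).
\end{equation}
This proves the first two assertions. For $j_0<j\le L^{1.05}$ it also gives $\sum_{i\ge j}\omega_i\ge\beta\omega_j/2$, whence $\rho_{j-1}\omega_j\le\omega_je^{-\beta\omega_j/2}\le1/\beta$. For larger $j$, already $\omega_j\le1/\beta$. For the last assertion, use $\rho_{j-1}\omega_j=(1-\omega_j)(\rho_j-\rho_{j-1})$ and $\rho_J-\rho_{j_0}=1-O(\delta)$.
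\end{proof}

\subsection{A local limit theorem}

Let $0<\tau\le1/10$ be an absolute constant, to be fixed in the next proof, and let $H:=\lceil q^{1-\tau}\rceil$. Let $\kappa$ be the mass function of the sum of two independent uniform elements of $\{0,\ldots,H-1\}$. Then $\kappa\le1/H$ and $\abs{\widehat\kappa(\theta)}\le(2H\norm\theta)^{-2}$. Define the local average
\[
\bar r_j(t):=\sum_n\kappa(n)r_j(t-n).
\]

\begin{proposition}\label{prop:llt}
With very high probability, the following holds for all $j\ge j_0$ and $t\in\ZZ$. We have $\bar r_j(t)\le2\rho_j\lambda(t)$, and if $\rho_j\lambda(t)\le20$, then
\[
\bar r_j(t)=(1+O(\delta))\rho_j\lambda(t)+O(L^{-20}).
\]
\end{proposition}

\begin{proof}
Fix an outcome of $\cA$ satisfying the preceding lemmas. Let $\mathbf P,\mathbf E$ refer to independent variables $\nu(i)$ with $\mathbf P[\nu(i)=k]=(1-\omega_i)\omega_i^k$ for $k\ge0$, and let $X_j:=\sum_{i\le j}\nu(i)a_i$. By \eqref{eq:Tb},
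\[
r_j(t)=\rho_je^{(pt+G(b))/b}\,\mathbf P[X_j=t]=\rho_j\lambda(t)\,q\sigma\sqrt{2\pi}\,\mathbf P[X_j=t].
\]
Let $\varphi_j(u):=\mathbf Ee^{\mathrm iupX_j}$. Since $\kappa$ is supported on $[0,2H]$, Fourier inversion gives
\begin{equation}\label{eq:inversion}
\bar r_j(t)=(1+O(q^{-\tau}))\rho_j\lambda(t)\cdot\frac{\sigma}{\sqrt{2\pi}}\int_{-\pi q}^{\pi q}\widehat\kappa\Big(\frac{pu}{2\pi}\Big)\varphi_j(u)e^{-\mathrm iupt}\,du.
\end{equation}

The variable $pX_\infty$ has mean $bG'(b)-G(b)=T$ and variance $b^3G''(b)$. By \eqref{eq:omega} and Lemma~\ref{lem:saddle}, $pX_j$ therefore has mean $T_j=T+O(L^{1.1}\log L)$ and variance $\sigma_j^2=(1+O(\delta))\sigma^2$. The third absolute central moments of its summands add up to
\[
\lesssim\sum_i\frac{x_i^3\omega_i}{(1-\omega_i)^3}\lesssim b^3\sum_ie^{-x_i/(2b)}\lesssim L^4\asymp L^{-1/2}\sigma^3.
\]
So Theorem~\ref{thm:esseen} covers a range $\abs u\le c_0/\beta$ with $c_0>0$ absolute. In this range $\widehat\kappa(pu/2\pi)=1+O(q^{-\tau})$, and the contribution to \eqref{eq:inversion} is
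\begin{equation}\label{eq:gauss}
\rho_j\lambda(t)\left(\exp\Big(-\frac{(pt-T_j)^2}{2\sigma_j^2}\Big)+O(\delta)\right).
\end{equation}

For larger $\abs u$ we use
\[
\abs{\varphi_j(u)}=\prod_{i\le j}\left(1+\frac{\sin^2(ux_i/2)}{\sinh^2(x_i/(2b))}\right)^{-1/2}\le\Phi(u):=\exp\Big(-c\sum_{\beta\le x_i\le2\beta}\sin^2(ux_i/2)\Big).
\]
If $c_0/\beta\le\abs u\le\sqrt q$, then
\[
p\sum_{q\beta\le n\le2q\beta}\sin^2(upn/2)=\int_\beta^{2\beta}\sin^2(ux/2)\,dx+o(1)\gtrsim\beta,
\]
so averaging over all outcomes of $\cA$ gives $\EE\Phi(u)\le e^{-c'\beta}$. Fix $\tau$ so that this is at most $q^{-5\tau}$. By Markov's inequality, with very high probability the integral of $\Phi$ over $c_0/\beta\le\abs u\le q^{3\tau}$ is at most $q^{-\tau}$. For $\abs u>q^{3\tau}$, the integrand in \eqref{eq:inversion} is $O(q^{2\tau}u^{-2})$, which integrates to $O(q^{-\tau})$.

Hence $\bar r_j(t)$ is given by \eqref{eq:gauss}, and the upper bound follows. Suppose that $\rho_j\lambda(t)\le20$. Then $pt\le T+L^{1.2}$ by Lemma~\ref{lem:largest}. If $pt\ge T-L^{1.2}$, the exponential in \eqref{eq:gauss} is $1+O(\delta)$. Otherwise $\lambda(t)=O(L^{-20})$.
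\end{proof}

\section{Pseudorandomness}\label{sec:pseudo}

If $r_j(t)$ were Poisson with mean $\bar r_j(t)$, then $(r_j(t))_k-\bar r_j(t)^k$ would have mean zero. We will show that this function has a small average on almost every translate of \emph{every} set of size at least $e^{\delta L}$, for all $k$ up to
\[
K:=\left\lceil\frac{\log L}{\sqrt{\log\log L}}\right\rceil.
\]
It is enough to show that its autocorrelation is small at all but very few shifts. Some shifts really are exceptional: for instance, $t\in\cS$ implies $t+a_1\in\cS$. We therefore set aside the pairs of representations that nearly coincide and control the rest by a high moment.

In this section, $X\lessapprox Y$ means $X\le\exp(L^{0.9+o(1)})Y$. We may multiply $L^{o(1)}$ such inequalities together, and the total loss is still $q^{o(1)}$.

\subsection{Coefficient vectors}

Let $w_i:=\exp(-L^{1/10})$ for $i\le\sqrt L$ and $w_i:=(1-L^{-1/5})i$ for $i>\sqrt L$. Put $T_+:=\zeta\beta^2+L^{7/4}$ and $\eta:=1/400$, and define the deterministic sets
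\[
V:=\{\nu\in\ZZ_{\ge0}^J:\nu\cdot w\le T_+\},\qquad D:=\{d\in\ZZ^J:d^+\cdot w\le\eta T_+,\ d^-\cdot w\le\eta T_+\},
\]
where $d^\pm$ are the positive and negative parts of $d$. Let $V_j$ consist of the vectors in $V$ supported on $\{1,\ldots,j\}$. The entries of any $\nu\in V$ sum to at most $B:=L^2\exp(L^{1/10})$. Two vectors are \emph{close} if their difference lies in $D$. A tuple of vectors is \emph{separated} if no two of its entries are close.

\begin{lemma}\label{lem:V}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\abs V\le q\exp(O(L^{4/5}))$ and $\abs D\lessapprox q^{1/10}$.
\item If $z\in\RR^J\setminus D$, then $\abs{V\cap(V+z)}\lessapprox q^{1-\eta/2}$.
\item Let $\mathbf Q$ be the law on $\ZZ_{\ge0}^J$ with independent geometric coordinates of ratios $e^{-w_i/\beta}$. Then $1\lessapprox q\,\mathbf Q(\nu)$ for all $\nu\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in\{\eta,1-\eta,1\}$ and $y:=\beta\sqrt\alpha$. The number of $\nu\ge0$ with $\nu\cdot w\le\alpha T_+$ is at most
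\[
e^{\alpha T_+/y}\prod_i(1-e^{-w_i/y})^{-1}\le\exp\big(\alpha T_+/y+\zeta y+O(L^{4/5})\big)=q^{\sqrt\alpha}\exp(O(L^{4/5})).
\]
Here the indices $i\le\sqrt L$ contribute $O(L^{0.6})$ to the exponent, and the other indices are bounded by an integral. This gives (a), and the displayed inequality with $\alpha=1$ gives (c). For (b), suppose that $\nu,\nu-z\in V$. Their coordinatewise minimum $\nu'$ determines $\nu$, and $\nu'\cdot w\le(1-\eta)T_+$ because $z\notin D$.
\end{proof}

We will use the following standard fact (compare Odlyzko \cite{Odlyzko}):
\begin{equation}\label{eq:subspace}
\text{an affine subspace of dimension $k$ contains at most $(B+1)^k$ elements of $V$.}
\end{equation}
Indeed, the points of such a subspace are determined by some $k$ coordinates.

\begin{lemma}\label{lem:crude}
With very high probability:
\begin{enumerate}[(a)]
\item every representation of every $t\le qT_+$ lies in $V$;
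\item the map $d\mapsto d\cdot a$ is injective on $D$;
\item $M:=\max_t\abs{\{\nu\in V:\nu\cdot a=t\}}\lessapprox1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $x_i\ge w_i$ for all $i$ by Lemma~\ref{lem:regular}, and $w_i>T_+$ for $i>J$.

Any $k$ independent linear equations in $a_1,\ldots,a_J$ hold simultaneously with probability at most $p^k$, since they determine $k$ of the spacings in terms of the others. So (b) fails with probability at most $p\abs D^2\lessapprox q^{-4/5}$.

For (c), let $m:=\lceil L^{1/5}\rceil$. By \eqref{eq:subspace}, at most $2^m\abs V^{k+1}(B+1)^{m^2}$ tuples in $V^m$ have affine span of dimension $k$. Hence
\[
\EE M^m\le\sum_{k<m}2^m\abs V^{k+1}(B+1)^{m^2}p^k=e^{O(L)},
\]
and $\PP[M>\exp(L^{0.9})]\le\exp(O(L)-L^{1.1})$.
\end{proof}

\subsection{Linear dependencies}

Let $2\le m\le4K$, and put $s:=2\lceil e^{C_0m}\rceil$ for a large absolute constant $C_0$. Since $K=o(\log L)$, we have $ms=L^{o(1)}$. An \emph{array} is a family $\boldsymbol\nu=(\nu_{l,i})_{l\le s,\,i\le m}$ of elements of $V$ in which each row $(\nu_{l,1},\ldots,\nu_{l,m})$ is separated. Its \emph{defect} is
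\[
(m-1)s-\dim\operatorname{span}\{\nu_{l,i}-\nu_{l,1}:l\le s,\ i\le m\}.
\]

\begin{lemma}\label{lem:defect}
The number of arrays of defect $\Delta$ is $\lessapprox q^{ms-\Delta-\eta\Delta/(4m)}$.
\end{lemma}

\begin{proof}
Choose the rows in order. Let $E$ be the span of the differences within the rows already chosen. Say that the next row $(\nu_1,\ldots,\nu_m)$ has defect $m-k$ if its image in $\RR^J/E$ has affine span of dimension $k-1$. The row defects add up to $\Delta$, so at least $\Delta/m$ of them are positive. There are at most $m^s$ sequences of row defects and $\lessapprox q^m$ possible rows. It thus suffices to show that for $1\le k<m$ there are $\lessapprox q^{k-\eta/4}$ rows of defect $m-k$.

At the cost of a factor $2^m$, assume that $\nu_1,\ldots,\nu_k$ are affinely independent modulo $E$. Once they are fixed, \eqref{eq:subspace} leaves $\lessapprox1$ choices for the other entries. So we need only count the tuples $(\nu_1,\ldots,\nu_{k+1})$. Write
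\[
\nu_{k+1}=c_1\nu_1+\cdots+c_k\nu_k+z,\qquad c_1+\cdots+c_k=1,\quad z\in E.
\]
Fix a basis of $E$ consisting of differences from earlier rows. By Cramer's rule, $c_2,\ldots,c_k$ and the coordinates of $z$ in this basis are quotients of integers of size at most $(ms)!B^{ms}$. There are therefore $\lessapprox1$ choices for $(c_1,\ldots,c_k,z)$, and we fix one.

Suppose that only one $c_i$ is nonzero. Then $z=\nu_{k+1}-\nu_i$, and $z\notin D$ by separation. Lemma~\ref{lem:V}(b) leaves $\lessapprox q^{1-\eta/2}$ choices for $\nu_i$, which is enough.

Otherwise, say $c_1c_2\ne0$. Fix $\nu_3,\ldots,\nu_k$, put $z':=z+\sum_{i\ge3}c_i\nu_i$, and let $P$ be the number of pairs $(\nu_1,\nu_2)\in V^2$ with $c_1\nu_1+c_2\nu_2+z'\in V$. The Cauchy--Schwarz inequality in $\nu_1$ and Lemma~\ref{lem:V} give
\[
P^2\le\abs V\sum_{\nu_2,\nu_2'\in V}\abs[\big]{V\cap\big(V+c_2(\nu_2-\nu_2')\big)}\lessapprox\abs V^3\big(\abs D+q^{1-\eta/2}\big)\lessapprox q^{4-\eta/2}.
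\]
So $P\lessapprox q^{2-\eta/4}$, as needed.
\end{proof}

\subsection{A high moment estimate}

Let $\one_0$ be the indicator function of $\{0\}$. Fix integers $j\le J$, $0\le N\le qL^2$, and $h_1,\ldots,h_m$. For kernels $\kappa_1,\ldots,\kappa_m\in\{\one_0,\kappa\}$, define
\[
\Lambda(\kappa_1,\ldots,\kappa_m):=\sum_{t=0}^N\ \sum_{\substack{(\nu_1,\ldots,\nu_m)\in V_j^m\\\text{separated}}}\ \prod_{i=1}^m\kappa_i(t+h_i-\nu_i\cdot a).
\]
The next lemma says that the choice of kernels hardly matters.

\begin{lemma}\label{lem:moment}
For each fixed choice of these data with $2\le m\le4K$, with probability at least $1-q^{-4}$ we have
\[
\abs{\Lambda(\kappa_1,\ldots,\kappa_m)-\Lambda(\kappa,\ldots,\kappa)}\le qe^{-\sqrt L}.
\]
\end{lemma}

\begin{proof}
Let $\Xi$ be the difference. We will show that $\EE\Xi^s\lessapprox q^{s-6}$. This suffices by Markov's inequality, because $s$ is even and $q^{-1/s}\le e^{-\sqrt L}$.

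\emph{Step 1: Fourier expansion.} Put $\chi(\alpha):=\sum_{t=0}^N\ee(-\alpha t)$ and $R(\theta):=\prod_i\widehat\kappa_i(\theta_i)-\prod_i\widehat\kappa(\theta_i)$. Then
\[
\Xi=\sum_{\substack{(\nu_1,\ldots,\nu_m)\in V_j^m\\\text{separated}}}\int_{\TT^m}\chi\Big(\sum_i\theta_i\Big)R(\theta)\,\ee\Big(\sum_i\theta_i(\nu_i\cdot a-h_i)\Big)\,d\theta.
\]
We have $\int_\TT\abs\chi\lesssim L$ and $\abs R\le2$. If $\norm{\theta_i}<4p$ for all $i$, then $\abs{R(\theta)}=O(mHp)\le q^{-\tau/2}$. Also
\[
\psi(\alpha):=\abs{\EE\,\ee(\alpha\xi_1)}=\frac{p}{\abs{1-(1-p)\ee(\alpha)}}\le\min\Big(1,\frac{p}{2\norm\alpha}\Big),\qquad\text{so}\quad\int_\TT\psi\lesssim pL.
\]

For an array $\boldsymbol\nu$ and $y\le J$, let $\Gamma_y\in\ZZ^{s\times m}$ have entries $\sum_{y'\ge y}\nu_{l,i}(y')$. For $\theta\in\TT^{s\times m}$ we then have $\sum_{l,i}\theta_{l,i}\,\nu_{l,i}\cdot a=\sum_y\xi_y\,\theta\cdot\Gamma_y$. Let $\theta_l$ be the $l$th row of $\theta$, and let $\mathbf u_l\in\ZZ^{s\times m}$ be the indicator of that row. Since the spacings are independent,
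\begin{equation}\label{eq:moment}
\EE\Xi^s\le\sum_{\boldsymbol\nu}\int_{\TT^{s\times m}}\prod_{l\le s}\abs{\chi(\theta\cdot\mathbf u_l)R(\theta_l)}\prod_{y\le J}\psi(\theta\cdot\Gamma_y)\,d\theta.
\end{equation}

The real vectors orthogonal to all $\mathbf u_l$ and all $\Gamma_y$ correspond to the linear relations among the differences $\nu_{l,i}-\nu_{l,1}$ with $i\ge2$. So if $\boldsymbol\nu$ has defect $\Delta$, then some $(m-1)s-\Delta$ of the $\Gamma_y$, together with the $\mathbf u_l$, are linearly independent. Linearly independent integer forms in a uniformly random $\theta$ are independent and uniform on $\TT$. Thus, whenever the integer vectors $\mathbf u_1,\ldots,\mathbf u_s,\mathbf v_1,\ldots,\mathbf v_n$ are linearly independent,
\begin{equation}\label{eq:forms}
\int\prod_{l\le s}\abs{\chi(\theta\cdot\mathbf u_l)}\prod_{i\le n}\psi(\theta\cdot\mathbf v_i)\,d\theta\lessapprox q^{-n}.
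\end{equation}

\emph{Step 2: large defect.} Let $\Delta_0:=24m/\eta$. By \eqref{eq:forms} and Lemma~\ref{lem:defect}, the arrays of defect at least $\Delta_0$ contribute $\lessapprox q^{s-\eta\Delta_0/(4m)}=q^{s-6}$ to \eqref{eq:moment}.

\emph{Step 3: small defect.} Let $n:=(m-1)s-\Delta_0$, which is positive for large $C_0$. Let $\Omega(\theta)$ be the sum of the integrands in \eqref{eq:forms} over all admissible $\mathbf v_1,\ldots,\mathbf v_n$ with entries in $[0,B]$. There are at most $(B+1)^{(ms)^2}\lessapprox1$ terms, so $\int\Omega\lessapprox q^{-n}$. Define
\[
Z(\theta,\boldsymbol\nu):=\abs[\Big]{\Big\{y\le J:\norm[\Big]{\sum_{l,i}\theta_{l,i}\nu_{l,i}(y)}\ge2p\Big\}}.
\]
The inner sum equals $\theta\cdot\Gamma_y-\theta\cdot\Gamma_{y+1}$, where $\Gamma_{J+1}:=0$. Hence at least $Z/2$ indices $y$ have $\norm{\theta\cdot\Gamma_y}\ge p$, and so $\psi(\theta\cdot\Gamma_y)\le1/2$. For an array of defect less than $\Delta_0$, we reserve $n$ indices $y$ for $\Omega$ and use this bound on the others. These arrays therefore contribute at most
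\begin{equation}\label{eq:small}
2^n\int\Omega(\theta)\Bigg(\prod_{l\le s}\abs{R(\theta_l)}\sum_{\boldsymbol\nu\in V^{s\times m}}2^{-Z(\theta,\boldsymbol\nu)/2}\Bigg)d\theta.
\end{equation}

Fix $\theta$. If at least $s/2$ rows have all entries of norm less than $4p$, then the expression in parentheses is $\lessapprox q^{ms-\tau s/4}$.

Otherwise, at least $s/2$ entries satisfy $\norm{\theta_{l,i}}\ge4p$. By Lemma~\ref{lem:V}(c), the expression in parentheses is $\lessapprox q^{ms}$ times the mean of $2^{-Z/2}$ when the $\nu_{l,i}$ are independent with law $\mathbf Q$. Under this law $Z$ is a sum of independent indicators, one for each $y$.

Consider an index $y$ whose ratio $\omega:=e^{-w_y/\beta}$ lies in $[1/s,1/2]$. Choose $k:=\lfloor1/(2\omega)\rfloor\le s/2$ positions with $\norm{\theta_{l,i}}\ge4p$, and condition on $\nu_{l,i}(y)$ at all other positions. The $k$ chosen variables all vanish with probability $(1-\omega)^k\ge1/2$. They sum to $1$ with probability $k\omega(1-\omega)^k\ge1/8$. If the conditioned part of $\sum\theta_{l,i}\nu_{l,i}(y)$ has norm at least $2p$, then $y$ is counted by $Z$ on the first event. If not, then $y$ is counted on the second. So $y$ is counted with probability at least $1/8$. There are at least $\beta\log(s/2)-1$ such indices, and hence the mean of $2^{-Z/2}$ is at most
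\[
\left(1-\frac{1-2^{-1/2}}{8}\right)^{\beta\log(s/2)-1}\le q^{-\log(s/2)/100}.
\]

Altogether, \eqref{eq:small} is $\lessapprox q^{s+\Delta_0}\big(q^{-\tau s/4}+q^{-C_0m/100}\big)$. This is at most $q^{s-6}$ once $C_0$ is large enough.
\end{proof}

\subsection{Averages over sparse sets}

Let $N_j$ be the largest integer $N\le qT_+$ such that $\bar r_j(t)\le10$ for all $t\le N$, and define
\[
f_{j,k}(t):=\big((r_j(t))_k-\bar r_j(t)^k\big)\one[t\le N_j].
\]
This function depends only on $a_1,\ldots,a_j$. On the event of Proposition~\ref{prop:llt}, for $j\ge j_0$ we have
\begin{equation}\label{eq:Nj}
\rho_j\lambda(N_j)\le20,\qquad\text{and}\qquad t\le N_j\ \text{ whenever }t\le qT_+\text{ and }\rho_j\lambda(t)\le8.
\end{equation}

\begin{proposition}\label{prop:mixing}
With very high probability, the following hold for all $j_0\le j\le J$ and $1\le k\le K$.
\begin{enumerate}[(a)]
\item For every finite $U\subseteq\ZZ$ with $\abs U\ge e^{\delta L}$,
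\[
\sum_{z\in\ZZ}\abs[\bigg]{\frac1{\abs U}\sum_{u\in U}f_{j,k}(u-z)}^2\le qL\exp\big(-(\log L)^{5/4}\big).
\]
\item For every $z\in\ZZ$, we have $\abs[\big]{\sum_{y\ge1}p(1-p)^{y-1}f_{j,k}(z-y)}\le L^{-20}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P:=\exp((\log L)^{5/4})$ and $W:=L(\log L)^{5/4}$. Assume the conclusions of Lemmas~\ref{lem:saddle} and \ref{lem:crude} and of Proposition~\ref{prop:llt}. By a union bound over $q^{2+o(1)}$ choices, we may assume that of Lemma~\ref{lem:moment} whenever all $h_i$ lie in $\{0,h\}$ for some $0\le h\le qL^2$. By Lemma~\ref{lem:linear} with $z=t=\sqrt W$, we may also assume that
\begin{equation}\label{eq:light}
\abs{\{\nu\ge0:\nu\cdot x\le W\}}\le\exp\Big(\sqrt W+\sum_i\phi_0\big(x_i/\sqrt W\big)\Big)=e^{O(\sqrt W)}=e^{o(\delta L)}.
\end{equation}

We first bound a moment of $r_j$. By Lemma~\ref{lem:crude}(b), distinct representations of one integer are never close. So Lemma~\ref{lem:moment} with $m=4K$ gives $\sum_{t\le N_j}(r_j(t))_{4K}\le qL^210^{4K}+q$. Since $r^{4K}\le(8K)^{4K}+2^{4K}(r)_{4K}$ and $K\log K=o(\log P)$, it follows that
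\begin{equation}\label{eq:4K}
\sum_{t\le N_j}r_j(t)^{4K}\le qP.
\end{equation}

Now consider $A(h):=\sum_tf_{j,k}(t)f_{j,k}(t+h)$. This is even in $h$ and vanishes for $h>N_j$, so let $0\le h\le N_j$. Expanding the product gives four sums over $0\le t\le N_j-h$, with signs $+,-,-,+$. Each is a sum over $2k$-tuples from $V_j$. Each half of the tuple carries either the kernel $\kappa$ or the kernel $\one_0$, and in the latter case the entries of that half are distinct. By Lemma~\ref{lem:moment}, the contributions of the separated tuples to the four sums cancel up to $O(qe^{-\sqrt L})$.

The tuples containing a close pair in which at least one member carries $\kappa$ contribute $O(k^2\abs V\abs DM^{2k}/H)=O(\sqrt q)$. A close pair within a half that carries $\one_0$ contributes nothing, by Lemma~\ref{lem:crude}(b). What remains comes from the set $E_h$ of those $t\le N_j-h$ for which there are close $\nu,\nu'\in V_j$ with $\nu\cdot a=t$ and $\nu'\cdot a=t+h$. By H\"older's inequality and \eqref{eq:4K},
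\begin{equation}\label{eq:auto}
\abs{A(h)}\lesssim qe^{-\sqrt L}+\sum_{t\in E_h}r_j(t)^kr_j(t+h)^k\le qe^{-\sqrt L}+(\abs{E_h}\,qP)^{1/2}.
\end{equation}

If $E_h\ne\emptyset$, then there is a unique $d\in D$ with $d\cdot a=h$, and $\nu'-\nu=d$ for all pairs as above. Call $h$ \emph{exceptional} if $d^+\cdot x\le W$ and $d^-\cdot x\le W$. By \eqref{eq:light}, there are $e^{o(\delta L)}$ exceptional values. For them, \eqref{eq:auto} and $\abs{E_h}\le qL^2$ give $\abs{A(h)}\lesssim qP$.

If $h$ is not exceptional and $t\in E_h$, then $\min(\nu,\nu')$ represents the integer $t-d^-\cdot a=t+h-d^+\cdot a$, which is at most $N_j-qW$. By Proposition~\ref{prop:llt} and \eqref{eq:Nj},
\[
\abs{E_h}\le\sum_{t\le N_j-qW}r_j(t)\le\sum_{t\le N_j-qW+2H}\bar r_j(t)\lesssim qb\,e^{-W/b}\le qLP^{-3}.
\]
So $\abs{A(h)}\lesssim q\sqrt L/P$ in this case. The left side of (a) equals $\abs U^{-2}\sum_{u,u'\in U}A(u-u')$, which is
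\[
\lesssim q\sqrt L/P+qPe^{o(\delta L)}/\abs U\lesssim q\sqrt L/P.
\]
This proves (a).

For (b), take $U:=\{0,\ldots,\lfloor\sqrt q\rfloor\}$. Shifting the geometric distribution by $u\in U$ changes it by $O(q^{-1/2})$ in $\ell^1$, and $\abs{f_{j,k}}\le M^K+10^K\lessapprox1$. So we may replace $f_{j,k}(z-y)$ by the average of $f_{j,k}(u+z-y)$ over $u\in U$, with error $\lessapprox q^{-1/2}$. The geometric distribution has $\ell^2$ norm at most $\sqrt p$. By (a) and the Cauchy--Schwarz inequality, the new sum has size at most $(L/P)^{1/2}=o(L^{-20})$.
\end{proof}

\section{Locating the gaps}\label{sec:gaps}

We now add the generators $a_{j_0+1},\ldots,a_J$ in order. We will see that an integer $n\notin\cS_{j-1}$ stays outside $\cS_j$ with probability about $e^{-\mu_j(n)}$, where
\[
\mu_j(n):=\rho_{j-1}\lambda(n-a_j)=\rho_{j-1}\omega_j\lambda(n).
\]
By Lemmas~\ref{lem:saddle} and \ref{lem:largest}, with very high probability every $n$ with $\lambda(n)\le2L$ satisfies
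\begin{equation}\label{eq:mu}
n\le qT_+,\qquad\max_{j>j_0}\mu_j(n)\le\frac{2\pi^2}{3}<7,\qquad\sum_{j_0<j\le J}\mu_j(n)=(1+O(\delta))\lambda(n).
\end{equation}
The following lemma converts factorial moments into survival probabilities.

\begin{lemma}\label{lem:bonferroni}
Fix $\cA$ and $j$. Let $t\le N_j$ be a random integer with $\abs{\mathbf Ef_{j,k}(t)}\le L^{-20}$ for $1\le k\le K$. Then $\mathbf P[r_j(t)=0]=\mathbf E\exp(-\bar r_j(t))+O(L^{-20})$.
\end{lemma}

\begin{proof}
Bonferroni's inequalities and Taylor's theorem give
\[
\abs[\Big]{\one[r=0]-\sum_{k<K}\frac{(-1)^k(r)_k}{k!}}\le\frac{(r)_K}{K!}\quad\text{and}\quad\abs[\Big]{e^{-\bar r}-\sum_{k<K}\frac{(-\bar r)^k}{k!}}\le\frac{\bar r^K}{K!}.
\]
After taking expectations, the total error is $O(L^{-20}+10^K/K!)=O(L^{-20})$.
\end{proof}

\subsection{Counting the surviving gaps}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i)]
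The estimates for $T$ and $b$ are in Lemma~\ref{lem:saddle}. Cover the positive integers up to $qT_++2q$ by $O(L^7)$ consecutive blocks of length $Q:=\lfloor qL^{-5}\rfloor$. For a block $I$, put $U_j:=I\setminus\cS_j$.

We claim that with very high probability
\begin{equation}\label{eq:step}
\abs[\bigg]{\frac1{\abs{U_{j-1}}}\sum_{u\in U_{j-1}}f_{j-1,k}(u-la_j)}\le L^{-20}
\end{equation}
for all blocks $I$ and all $j_0<j\le J$, $k\le K$, $1\le l\le L^2$ such that $\abs{U_{j-1}}\ge e^{\delta L}$. Indeed, condition on $a_1,\ldots,a_{j-1}$. This determines $U_{j-1}$ and $f_{j-1,k}$, and hence whether they satisfy the inequality in Proposition~\ref{prop:mixing}(a). The variable $la_j$ takes each value with conditional probability at most $p$. So if that inequality holds, then \eqref{eq:step} fails with conditional probability at most $L^{41}\exp(-(\log L)^{5/4})$. A union bound over $L^{O(1)}$ choices proves the claim.

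Assume from now on that \eqref{eq:step} and all the earlier very-high-probability events hold. Let $I$ be a block whose first element $n$ satisfies $\lambda(n)\le(1-C\delta/2)L$. The function $\lambda$ varies by a factor $1+O(\delta)$ on $I$. Proposition~\ref{prop:llt} and Lemma~\ref{lem:largest} give
\[
\abs{I\cap\cS_{j_0}}\le\sum_{n\le t\le n+Q+2H}\bar r_{j_0}(t)\lesssim Q\rho_{j_0}L\lesssim QL^{-20}.
\]

Let $j>j_0$, and suppose that $\abs{U_{j-1}}\ge e^{\delta L}$. An element $u\in U_{j-1}$ lies in $U_j$ if and only if $r_{j-1}(u-la_j)=0$ for all $l\ge1$. Only $l\le L^2$ can matter, and all these arguments are at most $N_{j-1}$ by \eqref{eq:Nj} and \eqref{eq:mu}. By \eqref{eq:step}, Lemma~\ref{lem:bonferroni}, and Proposition~\ref{prop:llt}, the proportion of $u\in U_{j-1}$ with $r_{j-1}(u-a_j)=0$ is
\[
\exp\big(-(1+O(\delta))\mu_j(n)\big)+O(L^{-20}).
\]
By \eqref{eq:step} with $k=1$, the proportion with $r_{j-1}(u-la_j)>0$ for some $l\ge2$ is
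\[
\lesssim\sum_{2\le l\le L^2}\big(\omega_j^{l-1}\mu_j(n)+L^{-20}\big)\lesssim\delta\mu_j(n)+L^{-18}.
\]
Since $\mu_j(n)<7$, we conclude that
\[
\abs{U_j}=\abs{U_{j-1}}\exp\big(-(1+O(\delta))\mu_j(n)+O(L^{-18})\big).
\]

Multiplying these estimates and using \eqref{eq:mu}, we see inductively that
\[
\abs{U_j}\ge Q\exp\big(-(1+O(\delta))\lambda(n)-1\big)\ge e^{\delta L},
\]
provided that $C$ is large enough. So the estimate applies at every step. Since $a_{J+1}>qT_+$, we have $U_J=I\setminus\cS$, and thus
\[
\abs{I\setminus\cS}=Q\exp\big(-(1+O(\delta))\lambda(n)+O(L^{-16})\big).
\]
Finally, the number of blocks contained in $(y,y+q]$ and the number meeting it are both $(1+O(L^{-5}))q/Q$. On all of these blocks $\lambda=(1+O(L^{-1}))\lambda(y)$. Summing over them proves (i).
\end{proof}

\subsection{Removing the last gaps}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(ii)]
For a positive integer $n\le qL^2$, let
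\[
P_j(n):=\PP[r_{j-1}(n-a_j)=0\mid a_1,\ldots,a_{j-1}].
\]
With the convention $0/0=0$, the product $\prod_{j_0<j\le J}\one[r_{j-1}(n-a_j)=0]/P_j(n)$ has expectation at most $1$. If $n$ is a gap, then all of the indicators equal $1$. By Markov's inequality and a union bound, with probability at least $1-L^2e^{-\delta L}$ every gap $n\le qL^2$ satisfies
\begin{equation}\label{eq:survive}
\prod_{j_0<j\le J}P_j(n)>e^{-(1+\delta)L}.
\end{equation}

Assume this and the earlier very-high-probability events, and let $(1+C\delta)L\le\lambda(n)\le2L$. Let $t:=n-a_{j-1}-\xi$, where $\xi$ is a fresh copy of $\xi_1$. Since $x_j-x_{j-1}\le L^{1/10}$, \eqref{eq:Nj} and \eqref{eq:mu} show that $t\le N_{j-1}$ always. With probability $1-O(L^{-20})$ we also have $p\xi\le L^{1/10}$, and then $\rho_{j-1}\lambda(t)=(1+O(\delta))\mu_j(n)$. So Proposition~\ref{prop:mixing}(b), Lemma~\ref{lem:bonferroni}, and Proposition~\ref{prop:llt} give
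\[
P_j(n)=\exp\big(-(1+O(\delta))\mu_j(n)+O(L^{-20})\big).
\]
By \eqref{eq:mu}, the product in \eqref{eq:survive} is $\exp(-(1+O(\delta))\lambda(n))$. For large $C$ this violates \eqref{eq:survive}, so $n\in\cS$.

We have found $\gtrsim qL$ consecutive elements of $\cS$. Since $a_1\le qL^{1/10}$, all larger integers lie in $\cS$ too.
\end{proof}

\section{Limit laws}\label{sec:limit}

It remains to express the three invariants through sums of independent random variables and to control the exceptional events. In this section we abbreviate $F:=F(\cS)$ and $g:=g(\cS)$.

\subsection{Frobenius number and genus}

\begin{lemma}\label{lem:Fg}
With very high probability,
\begin{align*}
pg&=\zeta\beta^2+\beta(L_1-L-\gamma)-Y_0+\frac{Y_1^2}{4\zeta}+O(\delta L+\delta Y_1^2),\\
p(F-g)&=\beta(\log L+\gamma)-\frac{Y_1}{2\zeta}\log L+O(\delta L).
\end{align*}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:profile} gives $\lambda(F)=(1+O(\delta))L$, that is, $pF=T+b\log L+O(\delta L)$.

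To estimate $g$, sum Theorem~\ref{thm:profile}(i) over $y=0,q,2q,\ldots$. The integers covered by neither part of the theorem number $O(q\delta L)$. Hence, up to an error $O(\delta L)$, the quantity $pg$ lies between two integrals of the form
\[
\int_0^\infty\exp\big(-\alpha e^{(x-T)/b}\big)\,dx=b\int_{\alpha e^{-T/b}}^\infty\frac{e^{-v}}{v}\,dv=T-\gamma b-b\log\alpha+o(1),
\]
with $\alpha=1+O(\delta)$. So $pg=T-\gamma b+O(\delta L)$. Now substitute the formulas of Lemma~\ref{lem:saddle}, using $\beta_1=\beta+O(\log L)$ and $\zeta\beta_1^2=\zeta\beta^2+\beta(L_1-L)+O((\log L)^2)$.
\end{proof}

\subsection{Tail bounds}

\begin{lemma}\label{lem:tail}
We have $\EE(pF)^2+\EE(pg)^2\lesssim L^4$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.3]{KMS}, for each $A\ge1$ there is $C_A$ such that $F\le C_AqL^2$ with probability $1-O_A(p^A)$. Following \cite{BM}, let $v$ be least with $2v,2v+1\in\cA$. Then $v$ is geometric with parameter $p^2$ and $F\le4v^2$, so $\EE F^4\lesssim q^{16}$. Take $A=16$ and use the Cauchy--Schwarz inequality on the exceptional event. The bound for $g$ follows from $g\le F+1$.
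\end{proof}

\subsection{Embedding dimension}

Let $n_0:=\lfloor q\zeta\beta^2\rfloor$ and $Y_2:=\abs{\cA\cap[1,n_0]}-pn_0$. The decomposition in the next proof was used in \cite{DLOW} to study expectations.

\begin{lemma}\label{lem:e}
We have $(1-p)\EE e(\cS)=p\,\EE g$ and $\EE\abs{e(\cS)-pg-Y_2}=o(L)$.
\end{lemma}

\begin{proof}
Let $I_n:=\one[n\notin\gen{\cA\cap[1,n-1]}]$. The positive integers $n$ with $I_n=1$ are the minimal generators (if $n\in\cA$) and the gaps (if $n\notin\cA$). Hence
\[
X:=\sum_{n\ge1}I_n(\one[n\in\cA]-p)=(1-p)e(\cS)-pg.
\]
The summands are martingale differences. Also $I_n=0$ for $n>F+a_1+1$, so $\EE\sum_nI_n<\infty$. Thus $\EE X=0$, and by orthogonality
\[
\EE(X-Y_2)^2\le p\,\EE\sum_n\abs[\big]{I_n-\one[n\le n_0]}\le p\,\EE\big(\abs{n_0-g}+2\abs{F+a_1+1-n_0}\big).
\]
The right side is $o(L^2)$ by Lemmas~\ref{lem:saddle}, \ref{lem:Fg}, and \ref{lem:tail}. Finally, $p\,\EE e(\cS)=o(1)$.
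\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\delta L=o(\beta^{1/2}\log L)$. By Lemmas~\ref{lem:saddle}, \ref{lem:Fg}, and \ref{lem:e}, the difference between the vector in the theorem and
\begin{equation}\label{eq:vector}
\left(-\frac{Y_0}{\beta^{3/2}},\ -\frac{Y_1}{2\zeta\beta^{1/2}},\ \frac{Y_2}{\beta}\right)
\end{equation}
tends to $0$ in probability. The $Y_i$ are affine functions of the independent variables $\one[n\in\cA]$, and they have means $o(1)$ by Lemma~\ref{lem:linear}. We have
\[
\int\phi_0^2=2\zeta(3),\qquad\int\frac{u\,\phi_0(u)}{e^u-1}\,du=\frac12\int\phi_0^2=\zeta(3),\qquad\int\frac{u^2\,du}{(e^u-1)^2}=2\zeta-2\zeta(3),
\]
where the middle identity comes from integration by parts. Comparing sums with integrals gives
\[
\operatorname{Var}Y_0\sim2\zeta(3)\beta^3,\qquad\operatorname{Cov}(Y_0,Y_1)\sim3\zeta(3)\beta^2,\qquad\operatorname{Var}Y_1=(2\zeta+2\zeta(3))\beta+O(\log L).
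\]
Similarly $\operatorname{Var}Y_2\sim\zeta\beta^2$, $\operatorname{Cov}(Y_0,Y_2)=O(\beta^2)$, and $\operatorname{Cov}(Y_1,Y_2)=O(\beta)$. So the covariance matrix of \eqref{eq:vector} converges to the stated one. It is nonsingular because $\phi_0$ and $\phi_1$ are not proportional. The third absolute moments of the centered summands of \eqref{eq:vector} add up to $O(\beta^{-1/2})$, so Lyapunov's central limit theorem gives the convergence in distribution.

For the expectations, note that $pF$, $pg$, $Y_0$, and $Y_1^2$ have second moments $L^{O(1)}$, by Lemma~\ref{lem:tail} and direct calculation. By the Cauchy--Schwarz inequality, the exceptional event in Lemma~\ref{lem:Fg} contributes $o(1)$ to the means of both sides of its formulas. Therefore
\begin{align*}
p\,\EE g&=\zeta\beta^2+\beta\left(L_1-L-\gamma+\frac12+\frac{\zeta(3)}{2\zeta}\right)+O(\delta L),\\
p\,\EE(F-g)&=\beta(\log L+\gamma)+O(\delta L).
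\end{align*}
Inserting the value of $L_1$ gives the formulas for $\EE g$ and $\EE F$, and Lemma~\ref{lem:e} gives the one for $\EE e(\cS)$.
\end{proof}

\section{Further questions}\label{sec:further}

The following problems are left open.
\begin{enumerate}
\item Theorem~\ref{thm:profile} locates $F(\cS)$ to within $O(p^{-1}\delta L)$ in terms of $T$ and $b$. The Poisson heuristic suggests that a more accurate random centering leaves an error of order only $p^{-1}$. Is this so, and does that error have a Gumbel limit?

\item How large is the \emph{type} of $\cS$, the number of gaps $n$ with $n+a\in\cS$ for all $a\in\cA$? This depends on the correlations at the exceptional shifts that we discarded in Proposition~\ref{prop:mixing}.

\item Is there an asymptotic formula for the number of gaps in the $d$-dimensional model of \cite{BK}?
\end{enumerate}

\end{document}
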